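\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\theenumi{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\vE}{\mathcal E}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\lap}{\lessapprox}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
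\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Curves without nodal intersections]
{Curves without nodal intersections on the 3-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic smooth curve on the three-dimensional flat torus is disjoint from the nodal sets of Laplace eigenfunctions with arbitrarily large eigenvalue. In particular there are such curves with nowhere vanishing curvature and torsion, which answers a question of Rudnick, Wigman and Yesha. In fact, every smooth function on a generic curve is a limit of restrictions of high energy eigenfunctions. The main step is to show that a curve of length $L$ can be moved slightly into the regular part of a nodal set, as soon as the multiplicity of a large eigenvalue $4\pi^2E$ exceeds $(2+\epsilon)L\sqrt E$.
\end{abstract}

\maketitle

\section{Introduction}

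\subsection{Nodal intersections on the torus}

Let $F$ be a real eigenfunction of the Laplacian on $\T^d=\R^d/\Z^d$,
\[
-\Delta F=4\pi^2E\cdot F,
\]
and let $\gamma$ be a fixed curve, that is, a smooth immersion of a compact interval or of a circle into $\T^d$. We are interested in the values that the number of nodal intersections
\[
\Zc(F)=\#\{t: F(\gamma(t))=0\}
\]
can take when $E$ is large.

In codimension one, curvature forces intersections. Bourgain and Rudnick \cite{BRNI} showed that on a curve in $\T^2$ with nowhere vanishing curvature every eigenfunction has at least $E^{1/2-o(1)}$ zeros. They also showed \cite{BRINV,BRGAFA} that for large $E$ a real-analytic surface in $\T^3$ with nowhere vanishing Gauss curvature meets every nodal set, and lies in none.

Curves in $\T^3$ were studied by Rudnick, Wigman and Yesha \cite{RWY}. Under assumptions on the curvature and the torsion they proved that a \emph{random} eigenfunction has $\Zc(F)\sim\frac2{\sqrt3}L\sqrt E$, where $L$ is the length of the curve; Maffucci \cite{Ma} treated straight segments. For individual eigenfunctions, it is observed in \cite{RWY} that a curve in an irrational plane $x_1=\mathrm{const}$ misses the zeros of all the functions $\sin(2\pi nx_1)$, and that curves on certain cylinders lie in infinitely many nodal sets. Both examples use a special surface containing the curve. This led them to the following question.

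\begin{question}[{\cite[Question 1.3]{RWY}}]\label{question}
Can a non-planar curve in $\T^3$ have $\Zc(F)=0$ for eigenfunctions $F$ with arbitrarily large eigenvalue?
\end{question}

We show that it can, and that this is the generic situation.

\subsection{Multiplicities}

The eigenvalue $4\pi^2E$ of $\T^3$ has multiplicity
\[
N=N_E=\#\vE(E),\qquad \vE(E)=\{\mu\in\Z^3:|\mu|^2=E\}.
\]
Call $E$ \emph{admissible} if $E\not\equiv0,4,7\bmod 8$. For admissible $E$ one has $N_E=E^{1/2+o(1)}$, but the ratio $N_E/\sqrt E$ is unbounded. For instance, if $n$ is a product of distinct primes $p\equiv3\bmod4$, then Hurwitz's formula gives
\begin{equation}\label{eq:Hurwitz}
N_{n^2}=6n\prod_{p\mid n}\Big(1+\frac2p\Big).
\end{equation}

\subsection{Statement of the main results}

We give the space of curves the $C^\infty$ topology. A property holds for a \emph{generic} curve if it holds on a countable intersection of open dense sets; by Baire's theorem such an intersection is dense.

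\begin{theorem}\label{thm:generic}
A generic curve $\gamma$ in $\T^3$ has the following property. For every smooth real function $g$ on the domain of $\gamma$ there are eigenfunctions $F_i$, with eigenvalues tending to infinity, such that
\[
F_i\circ\gamma\longrightarrow g\qquad\text{in }C^\infty .
\]
\end{theorem}

Take $g=1$. Since the curves with nowhere vanishing curvature and torsion form a non-empty open set, we obtain an answer to Question~\ref{question}.

\begin{corollary}
A generic curve in $\T^3$ has no nodal intersections with a sequence of eigenfunctions whose eigenvalues tend to infinity. In particular, there are such curves with nowhere vanishing curvature and torsion.
\end{corollary}

The proof also shows that, given any function $z:\Z_{>0}\to\Z_{\ge0}$, a generic arc admits, for infinitely many $E$, an eigenfunction with exactly $z(E)$ nodal intersections, all of them transversal. Thus there is no upper bound for the number of transversal intersections either.

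These statements are deduced from a quantitative result. We say that $\gamma$ is \emph{non-degenerate} if its first four derivatives span $\R^3$ at every point. This holds when the curvature and the torsion vanish nowhere, and it is an open and dense condition.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $\eta>0$ such that the following holds. Let $\gamma$ be a non-degenerate unit speed curve of length $L$ in $\T^3$, and let $\epsilon>0$. Then for every sufficiently large admissible $E$ satisfying
\begin{equation}\label{eq:threshold}
N_E\ge(2+\epsilon)L\sqrt E
\end{equation}
there are an eigenfunction $F$ with eigenvalue $4\pi^2E$ and a curve $\tilde\gamma$, with $\|\tilde\gamma-\gamma\|_{C^k}=O(E^{-\eta/2})$, such that
\[
F=0\quad\text{and}\quad\nabla F\ne0\qquad\text{at every point of }\tilde\gamma .
\]
\end{theorem}

\begin{remark}
The function $F\circ\gamma$ oscillates at frequencies up to $\sqrt E$, and so has about $2L\sqrt E$ degrees of freedom. Condition \eqref{eq:threshold} asks only that the dimension of the eigenspace should exceed this number. We do not prove that it is necessary. Note also that the curves of Theorem~\ref{thm:generic} come from a category argument; we do not know whether they can be taken real-analytic.
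\end{remark}

Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT} constructed toral eigenfunctions with prescribed nodal components inside a ball of radius $O(E^{-1/2})$. In Theorem~\ref{thm:main} the curve has a fixed length. For recent work on the size of restrictions of toral eigenfunctions to sets of higher codimension, see \cite{BGSZ,ZZ}.

\subsection{Outline of the paper and the key ideas}

Under \eqref{eq:threshold}, a dimension count gives eigenfunctions which are extremely small along the curve. If the gradient of such a function is nowhere too small, then we can push the curve onto its nodal set. The difficulty is that this is needed at \emph{every} point: a single conical singularity may prevent the curve from staying inside a nodal domain. Moment estimates only control most points.

We therefore remove the exceptional points in stages. First we perturb the curve at random. In \S~\ref{sec:whole} we find eigenfunctions which are negligible on the whole curve, and have large gradient outside a set $S$ whose measure is a negative power of $E$. In \S~\ref{sec:sparse} we show that for \emph{any} sparse set $S$ there are eigenfunctions which are negligible on $S$, and have large gradient on all but a power-small proportion of $S$. After boundedly many stages nothing is left, and a combination of all these functions with rapidly decreasing weights proves the theorem. This reduction is carried out in \S~\ref{sec:reduction}, after some arithmetic background in \S~\ref{sec:arith}.

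Since we have no control over the location of $S$, we need a bound for the second moment of the covariance function on $S\times S$ which is uniform in $S$. It is proved in \S~\ref{sec:covariance}. The decoupling inequality of Bourgain and Demeter \cite{BD} just fails to give it. At intermediate distances we gain a power because the chords of a smooth curve vary slowly, which produces an extra average along radial segments (Appendix~\ref{sec:appendix}). At large distances we use the bound of Benatar and Maffucci \cite{BM} for correlations of six lattice points.

\section{Lattice points on the sphere}\label{sec:arith}

\subsection{Background}

Write $\lambda=\sqrt E$, $\vE=\vE(E)$ and $e(z)=e^{2\pi iz}$, and let $\sigma$ be the uniform probability measure on $S^2$. For admissible $E$ we have $N=\lambda^{1+o(1)}$, and we shall use four further known results.

First, a plane contains at most $\lambda^{o(1)}$ points of $\vE$ (Jarn\'{\i}k; see \cite[\S 2.1]{BM}). Hence
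\begin{equation}\label{eq:differences}
\#\{(\mu,\nu)\in\vE^2:\mu-\nu=v\}\le\lambda^{o(1)}\qquad(v\ne0).
\end{equation}
Second, by Pall's formula, for $|t|<E$ the number of pairs with $\mu\cdot\nu=t$ is at most $\gcd(E,t)^{1/2}\lambda^{o(1)}$ (see \cite[\S 2.3]{BRS}). Summing over $t$ gives
\begin{equation}\label{eq:pairs}
\#\{(\mu,\nu)\in\vE^2:0<|\mu-\nu|\le\rho\}\le\rho^2\lambda^{o(1)}.
\end{equation}
Third, Benatar and Maffucci \cite{BM} proved that
\begin{equation}\label{eq:six}
\#\{(\mu_1,\dots,\mu_6)\in\vE^6:\mu_1+\dots+\mu_6=0\}\le N^{11/3+o(1)}.
\end{equation}
Finally, by the work of Duke, Schulze-Pillot, Golubeva and Fomenko \cite{Duke,DSP,GF} (see also \cite[\S 3]{BRS}), the points $\vE/\lambda$ equidistribute with a power saving. That is, there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:Duke}
\frac1N\sum_{\mu\in\vE}g(\mu/\lambda)=\int g\,d\sigma+O(\lambda^{-c_0}\|g\|_{C^1}).
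\end{equation}

\subsection{Parameters and notation}

From now on $\gamma$, $k$ and $\epsilon$ are fixed, and $E$ is large, admissible and satisfies \eqref{eq:threshold}. Put
\[
\kappa=\min(c_0/2,10^{-3}),\qquad \ell=\lambda^\kappa,\qquad \delta=\kappa/k,\qquad \eta=\delta/C_0,
\]
where $C_0$ is a sufficiently large absolute constant. Implied constants may depend on all fixed data, but not on $E$. We write $A\lap B$ if $A\ll\lambda^{C\eta}B$, where the absolute constant $C$ does not depend on $C_0$. A quantity is \emph{negligible}, or $O(\lambda^{-\infty})$, if it is $O(\lambda^{-A})$ for every $A$.

\subsection{A well-spaced subset}

It is convenient to discard a few lattice points. Given $\Lambda\subset\vE/\lambda$ and a function $\psi$ on $S^2$, define the weighted covariance function
\[
r_\psi(X)=\frac1N\sum_{\omega\in\Lambda}\psi(\omega)e(\omega\cdot X),\qquad X\in\R^3 .
\]

\begin{lemma}\label{lem:prune}
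There is a set $\Lambda\subset\vE/\lambda$ with $\#\Lambda\ge(1-\lambda^{-\eta/2})N$ such that:
\begin{enumerate}
\item distinct points of $\Lambda$ are at distance at least $\lambda^{-2/3}$;
\item every ball of radius $\alpha$ contains $\lap1+\lambda\alpha^2$ points of $\Lambda$;
\item for $\psi\in C^1(S^2)$ and $T\in\R^3$ with $\frac12\le|T|\le2$,
\[
\int_{-\ell}^{\ell}\Big|r_\psi(uT)-\int\psi(\omega)e(u\,\omega\cdot T)\,d\sigma(\omega)\Big|^2du\ll\lambda^{-\eta/2}\|\psi\|_{C^1}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Discard $\mu\in\vE$ if, for some dyadic $\rho\in[1,4\lambda]$, more than $\lambda^{\eta-1}\rho^2$ other points of $\vE$ lie within distance $\rho$ of $\mu$. By \eqref{eq:pairs} we discard at most $\lambda^{1-\eta+o(1)}$ points. The remaining points, divided by $\lambda$, satisfy (i) and (ii).

If no points were discarded, then by \eqref{eq:Duke} the integral in (iii) would be $\ll\ell^3\lambda^{-2c_0}\|\psi\|_{C^1}^2\le\lambda^{-\kappa}\|\psi\|_{C^1}^2$. To treat the sum over the discarded points, majorize the indicator of $[-\ell,\ell]$ by a function with Fourier support in $[-1/\ell,1/\ell]$. The integral of the square of that sum is then
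\[
\ll\|\psi\|_\infty^2\,\ell N^{-2}\,\#\{\omega,\omega'\text{ discarded}:|(\omega-\omega')\cdot T|\le1/\ell\}.
\]
By \eqref{eq:Duke} there are $O(N/\ell)$ choices of $\omega'$ for each $\omega$, and (iii) follows.
\end{proof}

We fix this $\Lambda$. Let $\varrho$ be a fixed Schwartz function on $\R^3$ with compactly supported Fourier transform, such that $|\varrho|\ge1$ on a sufficiently large ball about the origin. Suppose that $|\psi|\le1$ and that $\psi$ is non-zero at $m$ points of $\Lambda$. Squaring out and using (ii) with $\alpha\asymp1/R$, we get
\begin{equation}\label{eq:L2}
\int_{\R^3}|r_\psi(X)\varrho(X/R)|^2dX\lap\frac m\lambda\,R\Big(1+\frac{R^2}\lambda\Big).
\end{equation}

\section{Reduction to two propositions}\label{sec:reduction}

\subsection{A random perturbation of the curve}

If $\gamma$ is not closed, extend it to a closed unit speed curve. In both cases let $L_0$ be the total length. We measure lengths in units of the wavelength, so that the parameter runs over the circle $\Tc=\R/\lambda L_0\Z$, and the original curve corresponds to the arc $I=[0,\lambda L]$. For $s,t\in\Tc$ we write $s-t$ for the signed distance. The measure of $S\subset\Tc$ is denoted by $|S|$.

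Divide $I$ into $n=\lceil\lambda^\delta\rceil$ equal arcs $J_1^+,\dots,J_n^+$. Let $J_j\subset J_j^+$ be the concentric arc of length
\[
d=(1-\lambda^{-\delta})\lambda L/n\asymp\lambda^{1-\delta}.
\]
Choose smooth functions $\chi_j$, supported in $J_j^+$ and equal to $1$ on $J_j$, with $\chi_j^{(i)}\ll\lambda^{(2\delta-1)i}$. Let $q_1,\dots,q_5$ be a basis of the real trigonometric polynomials of degree at most $2$ on $\R/L_0\Z$. Let $y_1,\dots,y_5,v_1,\dots,v_n$ be independent random vectors in $\R^3$ with a fixed smooth, compactly supported density. Define
\[
\gamma_1(x)=\gamma(x)+\lambda^{-\eta}\sum_{i=1}^5q_i(x)y_i+\lambda^{-1/30}\sum_{j=1}^n\chi_j(\lambda x)v_j,
\qquad \Gamma(t)=\lambda\gamma_1(t/\lambda).
\]
Thus the whole curve is slightly bent, and the $n$ pieces are then translated independently. Since $2\delta k=2\kappa$, we always have $\|\gamma_1-\gamma\|_{C^k}\ll\lambda^{-\eta}$ and
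\begin{equation}\label{eq:Gamma}
|\Gamma'|=1+O(\lambda^{-\eta}),\qquad\Gamma''\ll\lambda^{-1},\qquad\Gamma^{(i+1)}\ll_i\lambda^{-i/2}\quad(i\ge0).
\end{equation}
Conditioning on all the random vectors except a suitable $y_i$, we see that
\begin{equation}\label{eq:density}
\Gamma(s)-\Gamma(t)\ \text{ and }\ (s-t)\Gamma'(t)\ \text{ have densities }\lap|s-t|^{-3}.
\end{equation}
Here $\Gamma(s)-\Gamma(t)\in\R^3$ is computed along the shorter arc.

The set $\{\pm\gamma'(x)\}\subset S^2$ is closed and has measure zero. We fix an open spherical cap $\Omega$ whose closure is disjoint from it.

\subsection{Free cells}

A \emph{wave} is a real function $F$ on $\R^3/\lambda\Z^3$ with $-\Delta F=4\pi^2F$, that is, a rescaled eigenfunction. By Bernstein's inequality, if $\sup|F|\le1$ then every derivative of $F$ is $O(1)$.

We choose a small constant $c_*>0$, and then a small constant $h>0$, both depending only on $\gamma$ and $\epsilon$. Divide $I$ into equal intervals of length between $h/2$ and $h$, called \emph{cells}. Let $M$ be an arbitrary fixed positive number.

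\begin{definition}
Let $S$ be a union of cells. A cell $x\subset S$ is \emph{free for $S$} if there are waves $F_x,\tilde F_x$, bounded by $1$ in absolute value, such that
\[
|F_x|,\,|\tilde F_x|\le\lambda^{-M}\ \text{ on }\Gamma(S),\qquad
|\nabla F_x\times\nabla\tilde F_x|\ge c_*\ \text{ on }\Gamma(x).
\]
We denote by $S^\flat$ the union of the cells of $S$ which are not free for $S$.
\end{definition}

\begin{proposition}\label{prop:whole}
With probability $1-o(1)$ we have $|I^\flat|\le\lambda^{1-\eta/50}$.
\end{proposition}

\begin{proposition}\label{prop:sparse}
Let $\theta=\eta/1000$. With probability $1-o(1)$, every union of cells $S$ with $|S|\le\lambda^{1-\eta/50}$ satisfies $|S^\flat|\le\lambda^{-\theta/4}|S|$.
\end{proposition}

It is essential that the exponents do not depend on $M$. The proofs are given in \S~\ref{sec:whole} and \S~\ref{sec:sparse}.

\subsection{Proofs of the main theorems}

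\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions \ref{prop:whole} and \ref{prop:sparse}]
Let $m=\lceil8/\theta\rceil$, and define
\[
\varepsilon_0=\lambda^{-10},\qquad\varepsilon_{j+1}=\varepsilon_j^{20(k+1)} .
\]
Choose $M$ so that $\lambda^{-M}=\varepsilon_m$, and fix a curve $\Gamma$ for which the conclusions of both propositions hold. Put $S^0=I$ and $S^{j+1}=(S^j)^\flat$. Then $|S^m|<h/2$, so $S^m$ is empty. Consider the wave
\[
F=\sum_{j=0}^{m-1}\varepsilon_j\lambda^{-2}\sum_{x\subset S^j\setminus S^{j+1}}\big(\xi_xF_x+\tilde\xi_x\tilde F_x\big),
\]
where $F_x,\tilde F_x$ witness that the cell $x$ is free for $S^j$, and $\xi_x,\tilde\xi_x$ are independent and uniform in $[-1,1]$. As there are $O(\lambda)$ cells, we have $\sup|F|\le1$, and
\begin{equation}\label{eq:value}
|F(\Gamma(t))|\le\varepsilon_{j+1}\qquad(t\in S^j).
\end{equation}

Let $t$ lie in a cell $x\subset S^j\setminus S^{j+1}$. Conditioning on all coefficients except $\xi_x,\tilde\xi_x$, we see that the event $|\nabla F(\Gamma(t))|\le2\varepsilon_j^3$ has probability $O(\lambda^4\varepsilon_j^4)$. Apply this at the $O(\lambda\varepsilon_j^{-3})$ points of a net whose spacing is a small multiple of $\varepsilon_j^3$. The total probability is $O(\lambda^5\varepsilon_j)=o(1)$. Hence we can fix the coefficients so that, for every $j$,
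\begin{equation}\label{eq:gradient}
|\nabla F(\Gamma(t))|\ge\varepsilon_j^3\qquad(t\in S^j\setminus S^{j+1}).
\end{equation}

Now let $\Phi(t,u)=F\big(\Gamma(t)+u\nabla F(\Gamma(t))\big)$. For $|u|\le1$ all derivatives of $\Phi$ are $O(1)$, and
\[
\partial_u\Phi(t,u)=|\nabla F(\Gamma(t))|^2(1+O(|u|)).
\]
By \eqref{eq:value} and \eqref{eq:gradient}, for each $t\in I$ the equation $\Phi(t,u)=0$ has a unique solution $u(t)$ in a fixed small neighbourhood of $0$, and $\partial_u\Phi>0$ there. Therefore $u$ is smooth.

Consider a cell of $S^j\setminus S^{j+1}$. There $u\ll\varepsilon_{j+1}\varepsilon_j^{-6}$. Interpolating between \eqref{eq:value} and the bounds for higher derivatives gives $\partial_t^i\Phi(t,0)\ll\varepsilon_{j+1}^{1/2}$ for $i\le k$. On differentiating $\Phi(t,u(t))=0$ we obtain, by induction on $i\le k$,
\[
|u^{(i)}|\ll\varepsilon_j^{-6}\Big(\varepsilon_{j+1}^{1/2}+\sum_{i'<i}|u^{(i')}|\Big)\ll\varepsilon_{j+1}^{1/2}\varepsilon_j^{-6(i+1)}\le\varepsilon_0^{4(k+1)}.
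\]
The eigenfunction $F(\lambda\,\cdot)$ and the curve $\tilde\gamma(x)=\gamma_1(x)+\lambda^{-1}u(\lambda x)\nabla F(\Gamma(\lambda x))$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For every $E$ let $\mathcal O_E$ be a non-empty open set of smooth real functions on the parameter domain. For a given $E_0$, consider the set of curves $\gamma$ such that $F\circ\gamma\in\mathcal O_E$ for some $E\ge E_0$ and some eigenfunction $F$ with eigenvalue $4\pi^2E$. This set is open, and we claim that it is dense.

The $3\times4$ matrices of rank at most $2$ have codimension $2$, so non-degenerate curves are dense by Thom's transversality theorem. Given such a curve and $k$, reparameterize it by arc length and apply Theorem~\ref{thm:main}; by \eqref{eq:Hurwitz} there are arbitrarily large admissible $E$ satisfying \eqref{eq:threshold}. We obtain a curve $\tilde\gamma$, as close as we please to the given one in $C^k$, on which $F=0$ and $\nabla F\neq0$. Let $g\in\mathcal O_E$. By the implicit function theorem, for small $s>0$ there is a curve $\gamma_s=\tilde\gamma+u_s\nabla F(\tilde\gamma)$ with $F\circ\gamma_s=sg$, and $\gamma_s\to\tilde\gamma$ in $C^\infty$ as $s\to0$. Since $F/s$ is an eigenfunction, the claim follows.

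Now take $\mathcal O_E=\mathcal O$ independent of $E$, and intersect over all integers $E_0$ and all $\mathcal O$ in a countable base of the $C^\infty$ topology. This proves the theorem. For the statement about $z(E)$, let $\mathcal O_E$ consist of the functions with exactly $z(E)$ zeros, all simple and interior.
\end{proof}

\section{The covariance function along the curve}\label{sec:covariance}

\subsection{Second moment estimates}

Given a fixed smooth function $\Psi$ on $\R^3\times\R^3\times S^2$, define for $s,t\in\Tc$
\begin{align*}
K_\Psi(s,t)&=\frac1N\sum_{\omega\in\Lambda}\Psi(\Gamma'(s),\Gamma'(t),\omega)\,e\big(\omega\cdot(\Gamma(s)-\Gamma(t))\big),\\
K^0_\Psi(s,t)&=\int\Psi(\Gamma'(t),\Gamma'(t),\omega)\,e\big((s-t)\,\omega\cdot\Gamma'(t)\big)\,d\sigma(\omega).
\end{align*}
By stationary phase, $K^0_\Psi(s,t)\ll(1+|s-t|)^{-1}$.

\begin{proposition}\label{prop:kernel}
\begin{enumerate}
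\item For every $j$,
\[
\E\,\|K_\Psi-K_\Psi^0\|_{L^2(J_j\times J_j)}^2\ll\lambda^{-\eta/2}d .
\]
\item Suppose that $\Psi$ vanishes for $\omega\notin\Omega$. Then, with probability $1-o(1)$, all measurable sets $S\subset\Tc$ satisfy
\[
\|K_\Psi-K_\Psi^0\|_{L^2(S\times S)}^2\ll\big(\lambda^{-\eta/2}+|S|/\lambda\big)|S| .
\]
\end{enumerate}
\end{proposition}

Part (ii) rests on the following lemma.

\begin{lemma}\label{lem:uniform}
Let $|\psi|\le1$, with $\psi=0$ outside $\Omega$. There is a random variable $Z\ge0$ with $\E Z\lap\lambda^{-\kappa/8}$, such that for all measurable $S\subset\Tc$
\[
\iint\limits_{s,t\in S,\ |s-t|>\ell}|r_\psi(\Gamma(s)-\Gamma(t))|^2\,ds\,dt\le\frac{|S|^2}N+Z|S| .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:kernel} assuming Lemma~\ref{lem:uniform}]
If $|s-t|\le\ell$, then by \eqref{eq:Gamma} we may replace $\Gamma'(s)$ by $\Gamma'(t)$ and $\Gamma(s)-\Gamma(t)$ by $(s-t)\Gamma'(t)$ in $K_\Psi$, with an error $O(\ell^2/\lambda)$. By Lemma~\ref{lem:prune}(iii) this range contributes $O(\lambda^{-\eta/2})$ for each $t$. In the range $|s-t|>\ell$, the kernel $K_\Psi^0$ contributes $O(1/\ell)$ for each $t$.

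It remains to bound $K_\Psi$ for $|s-t|>\ell$. After a cutoff, expand $\Psi$ in a Fourier series in its first two variables. This gives
\[
|K_\Psi(s,t)|\le\sum_mc_m|r_{\psi_m}(\Gamma(s)-\Gamma(t))|,\qquad c_m\ge0,\quad\sum_mc_m\ll1,\quad|\psi_m|\le1,
\]
where in case (ii) each $\psi_m$ vanishes outside $\Omega$. We use Minkowski's inequality in $m$.

For (i), by \eqref{eq:density} and \eqref{eq:L2} the pairs $s,t\in J_j$ with $|s-t|\asymp R$ contribute on average
\[
\lap dR\cdot R^{-3}\cdot R(1+R^2/\lambda)=d\,(1/R+R/\lambda).
\]
The sum over dyadic $R$ between $\ell$ and $d$ is $\lap\lambda^{-\delta}d$, which suffices.

For (ii), let $Z_m$ be the variable attached to $\psi_m$ by Lemma~\ref{lem:uniform}. The norm in question is $\ll|S|N^{-1/2}+|S|^{1/2}\sum c_mZ_m^{1/2}$. Here $N\gg\lambda$, and by Markov's inequality $\sum c_mZ_m^{1/2}\le\lambda^{-\eta}$ with probability $1-o(1)$.
\end{proof}

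The rest of this section is devoted to Lemma~\ref{lem:uniform}. Write $r=r_\psi$. We shall bound the norms of certain integral operators on $L^2(\Tc)$, and then test them on the indicator function of $S$.

\subsection{Intermediate distances}

Let $\ell\le R\le\lambda^{1-\kappa}$. Let $\mathcal A_R$ be the operator with kernel $|r(\Gamma(s)-\Gamma(t))|^2$, restricted to $R<|s-t|\le2R$. We claim that
\begin{equation}\label{eq:near}
\E\|\mathcal A_R\|^2\lap\lambda^{-\kappa/4}.
\end{equation}
Put $w=\lambda^{\kappa/2}$, so that $w^2\le R$ and $wR\le\lambda$. With $C$ a large constant and $\hat X=X/|X|$, define
\[
r^*(X)=\sup_{|Y|\le C}|r(X+Y)|,\qquad b(X)=\int_{-2w}^{2w}r^*(X+u\hat X)^2\,du .
\]
If $|s-t|\asymp R$, then $\Gamma(s)-\Gamma(t)$ and $(s-t)\Gamma'(t)$ lie in a region
\[
D_R=\{X\in\R^3:|X|\asymp R,\ \dist(\pm\hat X,\Omega)\gg1\}.
\]
The next lemma is proved in Appendix~\ref{sec:appendix}.

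\begin{lemma}\label{lem:radial}
We have $\displaystyle\int_{D_R}b(X)^2\,dX\lap w^{3/2}(1+R^2/\lambda)$.
\end{lemma}

Suppose first that $R\ge\lambda^{1/2}$. Divide $\Tc$ into intervals of length between $w/2$ and $w$. If $s,t$ lie in two of them, with centres $s_0,t_0$ at distance $\asymp R$, and $X=\Gamma(s_0)-\Gamma(t_0)$, then by \eqref{eq:Gamma}
\[
\Gamma(s)-\Gamma(t)=X\pm\big((s-s_0)-(t-t_0)\big)|\Gamma'(t_0)|\,\hat X+O(wR/\lambda).
\]
By Schur's test, the corresponding block of $\mathcal A_R$ has norm $O(b(X))$. There are $O(\lambda R/w^2)$ non-zero blocks, and $\|\mathcal A_R\|^2$ is at most the sum of the squares of their norms. By \eqref{eq:density} and Lemma~\ref{lem:radial},
\[
\E\|\mathcal A_R\|^2\lap\frac{\lambda R}{w^2}\cdot R^{-3}\cdot w^{3/2}\frac{R^2}\lambda=w^{-1/2}.
\]

Now suppose that $R<\lambda^{1/2}$. Let $t_0$ run over a net in $\Tc$ with spacing $\lambda/R$, which has $O(R)$ points. If $|s-t|\le2R$ and one of $s,t$ is within $\lambda/R$ of $t_0$, then $\Gamma(s)-\Gamma(t)=(s-t)\Gamma'(t_0)+O(1)$. Schur's test and the Cauchy--Schwarz inequality give
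\[
\|\mathcal A_R\|^2\ll\sum_{t_0}\Big(\int_{|u|\asymp R}r^*(u\Gamma'(t_0))^2du\Big)^2\ll\frac R{w^2}\sum_{t_0}\int_{|u|\asymp R}b(u\Gamma'(t_0))^2du .
\]
By \eqref{eq:density} the expectation is $\lap w^{-2}\int_{D_R}b^2\lap w^{-1/2}$. This proves \eqref{eq:near}.

\subsection{Large distances}

Let $\mathcal D\subset\Z^3$ be the set of non-zero differences of points of $\lambda\Lambda$. By \eqref{eq:differences},
\[
|r(X)|^2=\alpha_0+a(X),\qquad a(X)=\sum_{m\in\mathcal D}\alpha_me(m\cdot X/\lambda),
\]
where $0\le\alpha_0\le1/N$ and $|\alpha_m|\lap\lambda^{-2}$. Let $\mathcal A$ be the operator with the real kernel $a(s,t)=a(\Gamma(s)-\Gamma(t))$, restricted to $|s-t|>\lambda^{1-\kappa}$. We claim that
\begin{equation}\label{eq:far}
\E\|\mathcal A\|^4\lap\lambda^{-1/20}.
\end{equation}
Lemma~\ref{lem:uniform} follows from \eqref{eq:near} and \eqref{eq:far}, with $Z=\|\mathcal A\|+\sum_R\|\mathcal A_R\|$, the sum being over $R=2^i\ell\le\lambda^{1-\kappa}$.

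To prove the claim we use
\begin{equation}\label{eq:cycle}
\|\mathcal A\|^4\le\tr\big((\mathcal A\mathcal A^*)^2\big)=\int a(s,t)\,a(s',t)\,a(s',t')\,a(s,t')\,ds\,ds'\,dt\,dt',
\end{equation}
where both of $s,s'$ are at distance more than $\lambda^{1-\kappa}$ from both of $t,t'$. Put $u=|s-s'|$, $u'=|t-t'|$ and $U=\lambda^{1/10}$.

Consider first the range $u,u'\le U$. Since $|r|\le1$, \eqref{eq:six} shows that the mean value of $|a|^4\ll|r|^6+N^{-4}$ over $\R^3/\lambda\Z^3$ is $\lap\lambda^{-7/3}$. By H\"older's inequality and \eqref{eq:density}, the expected contribution of this range to \eqref{eq:cycle} is
\[
\lap\lambda^2U^2\lambda^{3\kappa-7/3}=\lambda^{3\kappa-2/15}.
\]

In the remaining range we expand the four factors, with frequencies $m_1,\dots,m_4\in\mathcal D$, and integrate over $y_1,\dots,y_5$. For a trigonometric polynomial $q$ of degree at most $2$, regarded as a function on $\Tc$, put
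\[
\mathcal L(q)=(m_1+m_4)q(s)+(m_2+m_3)q(s')-(m_1+m_2)q(t)-(m_3+m_4)q(t').
\]
Each term depends on $y_i$ through the factor $e(\lambda^{-\eta}y_i\cdot\mathcal L(q_i))$. Its expectation is therefore negligible unless $|\mathcal L(q_i)|\le\lambda^{2\eta}$ for all $i$.

There are polynomials $q$ with coefficients $O(\lambda^{4\kappa})$ which vanish at $t$ and $t'$, and take at $(s,s')$ either of the pairs of values $(1,1)$ and $(u/\lambda,0)$. To see this, multiply the function
\[
x\longmapsto\sin\frac{\pi(x-t)}{\lambda L_0}\,\sin\frac{\pi(x-t')}{\lambda L_0}
\]
by an interpolating trigonometric polynomial of degree one; the values of this function at $s,s'$ are $\gg\lambda^{-2\kappa}$ in modulus, and differ by $O(u/\lambda)$. The same holds with the two pairs of points exchanged. Hence, with $H=\lambda^{5\kappa}$, the non-negligible terms satisfy
\[
|m_1+m_2+m_3+m_4|\le H,\quad|m_1+m_4|\le H\lambda/u,\quad|m_1+m_2|\le H\lambda/u' .
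\]

Let $\lambda^2P(u)$ be the largest number of points of $\mathcal D$ in a ball of radius $H\lambda/u$. Choosing $m_1,m_4,m_2,m_3$ in this order, we find that the expectation of the integrand in \eqref{eq:cycle} is, up to a negligible error,
\[
\lap\lambda^{-8}\cdot\lambda^2\cdot\lambda^2P(u)\cdot\lambda^2P(u')\cdot H^3 .
\]
We have three bounds for $P$. Trivially $P(u)\lap1$. Fixing one lattice point and applying Lemma~\ref{lem:prune}(ii) to the other gives $P(u)\lap\lambda^{-1}+H^2u^{-2}$. Counting all integer vectors gives $P(u)\ll H^3\lambda u^{-3}$, which we use for $u\ge\lambda^{2/3}$. Consequently
\[
\int P(u)\,du\lap H^3,\qquad\int_{u\ge U}P(u)\,du\lap H^3(U^{-1}+\lambda^{-1/3})\ll H^3/U .
\]
Integration over $s,t$ gives a factor $O(\lambda^2)$. So the range $\max(u,u')>U$ contributes $\lap H^9/U=\lambda^{45\kappa-1/10}$. As $\kappa\le10^{-3}$, this proves \eqref{eq:far}, and with it Lemma~\ref{lem:uniform}. \qed

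\section{Waves vanishing on the whole curve}\label{sec:whole}

In this section we prove Proposition~\ref{prop:whole}. Let $\Hc=\ell^2(\Lambda)$, with inner product linear in the first variable. For $a\in\Hc$ and $t\in\Tc$ put
\[
F_a(X)=\frac1{\sqrt N}\sum_{\omega\in\Lambda}a_\omega e(\omega\cdot X),\qquad\varphi_t(\omega)=\frac1{\sqrt N}e(-\omega\cdot\Gamma(t)).
\]
Then $|F_a|\le\|a\|$, and $\Im F_a$ is a wave. For $\bn\in\R^3$ let $\varphi_{t,\bn}(\omega)=(\bn\cdot\omega)\varphi_t(\omega)$, so that
\begin{equation}\label{eq:evaluation}
F_a(\Gamma(t))=\langle a,\varphi_t\rangle,\qquad\bn\cdot\nabla F_a(\Gamma(t))=2\pi i\langle a,\varphi_{t,\bn}\rangle .
\end{equation}
We write $\varphi_{t,i}$ for $\varphi_{t,\bn}$ when $\bn$ is the projection of the coordinate vector $\be_i$ to the normal plane $\Gamma'(t)^\perp$. Define positive semidefinite operators on $\Hc$ by
\[
A_j=\int_{J_j}\varphi_t\varphi_t^*\,dt,\qquad B_j=\sum_{i=1}^3\int_{J_j}\varphi_{t,i}\varphi_{t,i}^*\,dt,\qquad C_j=A_j+B_j .
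\]
The diagonal entries of $A_j$ equal $d/N$, and those of $B_j$ are at most $d/N$. We denote the orthogonal projection onto a subspace $W$ by $\Pi_W$, and put
\[
\beta=\lambda^{-\eta/20},\qquad c=1-\frac{2L\lambda}N\ge\frac\epsilon{2+\epsilon}.
\]

\subsection{A single arc}

We first show that vanishing on one arc imposes about $2d$ linear conditions, nearly all of them well-conditioned. Counting eigenvalues by means of two traces is an idea of Landau \cite{La}.

\begin{lemma}\label{lem:arc}
There are subspaces $V_j\subset U_j\subset\Hc$, depending only on $y_1,\dots,y_5$ and $v_j$, such that:
\begin{enumerate}
\item if $a\perp U_j$, then $F_a\circ\Gamma=O(\lambda^{-\infty})\|a\|$ on $J_j^+$;
\item $\dim U_j\le2d+O(\beta d)$ and $\E\dim V_j\ge2d-O(\beta d)$;
\item $\Pi_{V_j}\le2(1-\beta)^{-1}A_j$.
\end{enumerate}
Moreover, $\E\tr(A_jB_j)\ll\beta d$ and $\E\|B_j\|_{\HS}^2\ll d$.
\end{lemma}

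\begin{proof}
Let $J\subset J_j^+$ be an arc of length at least $\lambda^{1/2}$. Multiply $t\mapsto\varphi_t$ by a smooth cutoff which equals $1$ on $J$ and is supported in the concentric arc of length $(1+\lambda^{-\eta})|J|$, and expand the product in a Fourier series on the larger arc. By \eqref{eq:Gamma} and integration by parts, the frequencies of modulus greater than $1+O(\lambda^{-\eta})$ make a negligible contribution. Hence all but the largest $\lceil2|J|(1+C\lambda^{-\eta})\rceil$ eigenvalues of $\int_J\varphi_t\varphi_t^*\,dt$ are negligible, for a suitable constant $C$. If a unit vector $a$ is orthogonal to the eigenvectors of these largest eigenvalues, then $F_a\circ\Gamma$ is negligible in $L^2(J)$. Being Lipschitz, it is then negligible pointwise on $J$.

Let $U_j$ be the span of these eigenvectors for the arc $J_j$ and for the two components of $J_j^+\setminus J_j$. This gives (i) and the bound for $\dim U_j$.

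Let $\tau_1\ge\dots\ge\tau_D$ be the largest $D=\lceil2d(1+C\lambda^{-\eta})\rceil$ eigenvalues of $A_j$. Up to a negligible error their sum is $\tr A_j=d\,(1+O(\lambda^{-\eta/2}))$. Also $\|A_j\|_{\HS}=\|K_1\|_{L^2(J_j\times J_j)}$, and
\[
\int|K_1^0(s,t)|^2ds\le\frac1{|\Gamma'(t)|}\int_\R\Big(\frac{\sin2\pi u}{2\pi u}\Big)^2du=\frac12+O(\lambda^{-\eta}).
\]
Proposition~\ref{prop:kernel}(i) now gives $\E\sum\tau_i^2\le d/2+O(\lambda^{-\eta/4}d)$, and therefore
\[
\E\sum_{i\le D}\Big(\tau_i-\frac12\Big)^2\ll\lambda^{-\eta/4}d=\beta^5d .
\]
Let $V_j$ be the span of the eigenvectors with $\tau_i\ge(1-\beta)/2$. Then (ii) and (iii) hold.

Finally, $\tr(A_jB_j)$ is the sum over $i$ of the squared $L^2(J_j\times J_j)$ norms of the kernels $\langle\varphi_{t,i},\varphi_s\rangle$. These have the form $K_\Psi$, with $K_\Psi^0=0$ by rotational symmetry about $\Gamma'(t)$. Likewise $\|B_j\|_{\HS}^2$ is the sum of the squared norms of the kernels $\langle\varphi_{t,i},\varphi_{s,i'}\rangle$. Both estimates follow from Proposition~\ref{prop:kernel}(i).
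\end{proof}

\subsection{Averaging over a translation}

For a matrix $G$, let $G^\circ$ denote $G$ with its diagonal replaced by zeros.

\begin{lemma}\label{lem:translation}
Let $z\in\Hc$ with $\|z\|\le1$, and let $G$ be an orthogonal projection. Both may be random, but neither may depend on $v_j$. Then
\begin{align}
\E\Big|\langle A_jz,z\rangle-\frac dN\|z\|^2\Big|&\ll\lambda^{-1/40}\frac dN,\label{eq:t1}\\
\E\|C_j^{1/2}G^\circ C_j^{1/2}\|_{\HS}^2&\ll\lambda^{-\delta}d,\label{eq:t2}\\
\E|\langle G^\circ\varphi_{t,i},\varphi_{t,i'}\rangle|^2&\ll\lambda^{-1/2}\qquad(t\in J_j).\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Index the matrices by the lattice points $\mu=\lambda\omega$. On $J_j/\lambda$, the curve $\gamma_1$ is a translate of a curve which is $O(\lambda^{-\eta})$-close to $\gamma$ in $C^5$. Since $\gamma$ is non-degenerate, Van der Corput's lemma (see \cite[Chapter VIII]{St} or \cite[\S 3]{RWY}) and Lemma~\ref{lem:prune}(i) give, for $\mu\ne\nu$,
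\begin{equation}\label{eq:vdC}
|(A_j)_{\mu\nu}|+|(B_j)_{\mu\nu}|\ll\frac\lambda N|\mu-\nu|^{-1/4}\ll\lambda^{-1/13}\frac dN .
\end{equation}

We integrate over $v_j$ only. For $t\in J_j$, the $\mu$-th coordinates of $\varphi_t$ and $\varphi_{t,i}$ depend on $v_j$ through the factor $e(-\lambda^{-1/30}\mu\cdot v_j)$. Square out the quantity in \eqref{eq:t1}, and expand those in \eqref{eq:t2} and \eqref{eq:t3}. In each case we obtain a sum over two pairs $\mu\ne\nu$ and $\mu'\ne\nu'$. The expectation of a term is negligible unless the pairs are \emph{close}, in the sense that
\[
|(\mu-\nu)-(\mu'-\nu')|\le\lambda^{1/30+\eta}.
\]
By \eqref{eq:differences}, each pair is close to $\lap\lambda^{1/10}$ pairs. The mean square of the quantity in \eqref{eq:t1} is thus
\[
\lap\lambda^{1/10}\sum_{\mu\ne\nu}|(A_j)_{\mu\nu}z_\mu z_\nu|^2+O(\lambda^{-\infty})\ll\lambda^{1/10-2/13}(d/N)^2 .
\]
As $2/13-1/10>1/20$, this gives \eqref{eq:t1}. In the same way, the left side of \eqref{eq:t3} is $\lap\lambda^{1/10}/N$, because $\sum|G_{\mu\nu}|^2\le N$.

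The norm in \eqref{eq:t2} equals
\[
\sum_{\mu\ne\nu,\ \mu'\ne\nu'}G_{\mu\nu}(C_j)_{\nu\nu'}G_{\nu'\mu'}(C_j)_{\mu'\mu}.
\]
The terms with $(\mu,\nu)=(\mu',\nu')$ contribute at most $4d^2/N\ll\lambda^{-\delta}d$. For all other close pairs, Lemma~\ref{lem:prune}(i) forces both $\mu\ne\mu'$ and $\nu\ne\nu'$. By \eqref{eq:vdC} they contribute $\lap\lambda^{1/10-2/13}d^2/N$.
\end{proof}

We record a consequence. Let $G$ be as in the lemma, and suppose that $G_{\omega\omega}\ge c'-\varepsilon_\omega$, where $\varepsilon_\omega\ge0$. Then for $\tau>0$ the expected number of eigenvalues less than $c'-\tau$ of the compression of $G$ to $V_j$ is
\begin{equation}\label{eq:compression}
\ll d\Big(\frac1{\tau N}\,\E\sum_\omega\varepsilon_\omega+\frac{\lambda^{-\delta}}{\tau^2}\Big).
\end{equation}
Indeed, $G\ge c'-\operatorname{diag}(\varepsilon_\omega)+G^\circ$, and $\Pi_{V_j}\le3A_j\le3C_j$. So the compression of $\operatorname{diag}(\varepsilon_\omega)$ has trace at most $3(d/N)\sum\varepsilon_\omega$, while the compression of $G^\circ$ has Hilbert--Schmidt norm at most $3\|C_j^{1/2}G^\circ C_j^{1/2}\|_{\HS}$.

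\subsection{Imposing the conditions one arc at a time}

Let $G$ now be the projection onto $(U_1+\dots+U_n)^\perp$, and let $G^{(j)}$ be the corresponding projection with $U_j$ omitted. Note that $G^{(j)}$ does not depend on $v_j$. Omitting one block in this way is a familiar device from the theory of sample covariance matrices.

\begin{lemma}\label{lem:diagonal}
For every $j$ we have $\displaystyle\E\sum_{\omega\in\Lambda}|G^{(j)}_{\omega\omega}-c|\ll\beta N$.
\end{lemma}

\begin{proof}
Put $c_j=1-2j(1-\beta)^{-2}d/N$, so that $c_j\ge c_n=c+O(\beta)\gg1$. We define projections $G_j$ inductively, starting with the identity $G_0$. Let $W_j\subset V_j$ be the span of those eigenvectors of the compression of $G_{j-1}$ to $V_j$ whose eigenvalues are at least $(1-\beta)c_{j-1}$. Let $G_j$ be the projection onto $(W_1+\dots+W_j)^\perp$. Then $G_{j-1}$ does not depend on $v_j$, and $G_{j-1}-G_j$ is the projection onto $G_{j-1}W_j$. Its rank is $\dim W_j$, and
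\[
G_{j-1}-G_j\le\frac{G_{j-1}\Pi_{W_j}G_{j-1}}{(1-\beta)c_{j-1}}\le\frac{2\,G_{j-1}A_jG_{j-1}}{(1-\beta)^2c_{j-1}} .
\]

Take the $\omega$-th diagonal entry, and apply \eqref{eq:t1} to the $\omega$-th column $z$ of $G_{j-1}$, for which $\|z\|^2=(G_{j-1})_{\omega\omega}$. We get
\[
(G_j)_{\omega\omega}\ge\frac{c_j}{c_{j-1}}(G_{j-1})_{\omega\omega}-\varepsilon_{j,\omega},\qquad\varepsilon_{j,\omega}\ge0,\quad\E\,\varepsilon_{j,\omega}\ll\lambda^{-1/40}\frac dN .
\]
By induction,
\begin{equation}\label{eq:lower}
(G_j)_{\omega\omega}\ge c_j-\sum_{i\le j}\varepsilon_{i,\omega},\qquad\E\sum_{i\le n}\varepsilon_{i,\omega}\ll\lambda^{-1/40}.
\end{equation}

Now \eqref{eq:compression} with $\tau=\beta c_{j-1}$ shows that $\E(\dim V_j-\dim W_j)\ll\beta d$. By Lemma~\ref{lem:arc}(ii), therefore, $\E\tr G_n\le cN+O(\beta N)$. Together with the lower bound \eqref{eq:lower}, this gives
\[
\E\sum_\omega|(G_n)_{\omega\omega}-c|\ll\beta N .
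\]
Finally, $G_n-G$ and $G^{(j)}-G$ are projections, of rank at most $\sum_i(\dim U_i-\dim W_i)$ and $\dim U_j$ respectively. Both ranks are $O(\beta N)$ on average, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:whole}}

Fix $j$ and write
\begin{equation}\label{eq:split}
G^{(j)}=c+\Delta+(G^{(j)})^\circ .
\end{equation}
Here $\Delta$ is diagonal, $\|\Delta\|\le1$ and $\E\tr|\Delta|\ll\beta N$. We first show that adding the conditions on the arc $J_j^+$ has little effect on the normal derivatives along $J_j$:
\begin{equation}\label{eq:little}
\E\tr\big((G^{(j)}-G)B_j\big)\ll\beta^{1/2}d .
\end{equation}

The operator $G^{(j)}-G$ is the projection onto $G^{(j)}U_j$. Let $W\subset V_j$ be the span of the eigenvectors of the compression of $G^{(j)}$ to $V_j$ with eigenvalues at least $c/2$. By \eqref{eq:compression} and Lemma~\ref{lem:arc}(ii), the expected codimension of $W$ in $U_j$ is $O(\beta d)$. Hence
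\[
G^{(j)}-G\le\frac2c\,G^{(j)}\Pi_{V_j}G^{(j)}+Q,
\]
where $Q$ is a projection with $\E\rank Q\ll\beta d$. By Lemma~\ref{lem:arc},
\[
\E\tr(QB_j)\le(\E\rank Q)^{1/2}\big(\E\|B_j\|_{\HS}^2\big)^{1/2}\ll\beta^{1/2}d .
\]
By \eqref{eq:split} and the inequalities $\Pi_{V_j}\le3A_j\le 3C_j$, the other term contributes
\[
\frac2c\|\Pi_{V_j}G^{(j)}B_j^{1/2}\|_{\HS}^2\ll\tr(A_jB_j)+\frac dN\tr|\Delta|+\|C_j^{1/2}(G^{(j)})^\circ C_j^{1/2}\|_{\HS}^2 ,
\]
which is $O(\beta d)$ on average. This proves \eqref{eq:little}.

Next, $|\langle\Delta\varphi_{t,i},\varphi_{t,i'}\rangle|\le\tr|\Delta|/N$. Combining this with \eqref{eq:t3}, \eqref{eq:split} and \eqref{eq:little}, we get
\[
\E\int_{J_j}\sum_{i,i'}\big|\langle G\varphi_{t,i},\varphi_{t,i'}\rangle-c\langle\varphi_{t,i},\varphi_{t,i'}\rangle\big|\,dt\ll\beta^{1/2}d=\lambda^{-\eta/40}d .
\]
Sum over $j$ and use Markov's inequality. The arcs $J_j$ cover all of $I$ except a set of measure $L\lambda^{1-\delta}$, and $\langle\varphi_{t,\bn},\varphi_{t,\bn'}\rangle=\frac13\bn\cdot\bn'+o(1)$ by \eqref{eq:Duke}. So with probability $1-o(1)$, for all $t\in I$ outside a set of measure at most $\lambda^{1-\eta/50}$,
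\begin{equation}\label{eq:good}
\Big|\langle G\varphi_{t,\bn},\varphi_{t,\bn'}\rangle-\frac c3\,\bn\cdot\bn'\Big|\le\frac c{100}\quad\text{for all unit vectors }\bn,\bn'\perp\Gamma'(t).
\end{equation}

Given such $t$, choose orthonormal vectors $\bn_1,\bn_2\perp\Gamma'(t)$, and let $a_i=G\varphi_{t,\bn_i}$. The two waves $\Im F_{a_i}$ are bounded by $1$, and are negligible on $\Gamma(I)$ by Lemma~\ref{lem:arc}(i). By \eqref{eq:evaluation} and \eqref{eq:good}, the cross product of their gradients at $\Gamma(t)$ has length at least $c^2$. If $c_*$ and $h$ are small enough, the cell containing $t$ is therefore free for $I$. Thus $I^\flat$ lies in the exceptional set. \qed

\section{Waves vanishing on a sparse set}\label{sec:sparse}

We now prove Proposition~\ref{prop:sparse}. The set $S$ may consist of a single cell, so an approximate dimension count is no longer enough. Instead we start from a wave which has a large gradient at a given cell and is fairly small on $S$, and correct it a bounded number of times. Each correction uses a slightly larger cap of frequencies, and works on a slightly smaller neighbourhood of $S$.

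\subsection{The amplitudes}

Let $m=\lceil2M/\theta\rceil$. Choose open concentric caps
\[
\Omega_0\Subset\Omega_1\Subset\dots\Subset\Omega_m\Subset\Omega,
\]
where $\Omega_0$ has half the radius of $\Omega$. Let $\mathcal N\subset\R^3$ be a compact neighbourhood of $\{\gamma'(x)\}$ containing no multiple of a point of $\overline\Omega$. Below, a function of $(T,\omega)$ is regarded as an amplitude in the sense of \S~\ref{sec:covariance} by substituting $T=\Gamma'(t)$.

For $i=1,2,3$ choose a real $\zeta_i\in C_c^\infty(\Omega_0)$ with $\int\zeta_i(\omega)\,\omega\,d\sigma=\be_i$. Let
\[
\Theta_i(T,\omega)=(T\times\omega)\cdot\nabla\zeta_i(\omega)
\]
be its derivative along the rotations about $T$. These rotations preserve $\sigma$ and $\omega\cdot T$, so integration by parts gives
\begin{equation}\label{eq:Theta}
K_{\Theta_i}^0=0,\qquad\int\Theta_i(T,\omega)\,\omega\,d\sigma(\omega)=-T\times\be_i .
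\end{equation}

\begin{lemma}\label{lem:reproducing}
For $0\le j<m$ there is a smooth function $\Psi_j(T,\omega)$, independent of $E$ and vanishing for $\omega\notin\Omega_{j+1}$, with the following property. If $\omega\in\Omega_j$, and $S'\subset\Tc$ contains the $\lambda^{\theta/10}$-neighbourhood of $s$, then
\[
\int_{S'}K_{\Psi_j}^0(s,t)\,e(\omega\cdot\Gamma(t))\,dt=e(\omega\cdot\Gamma(s))+O(\lambda^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be smooth and positive exactly on $\Omega_{j+1}$. For $T$ near $\mathcal N$, the map $\omega\mapsto\omega\cdot T$ is a submersion on $\Omega$. Hence the image of $\psi\,d\sigma$ under it has a smooth density $p(T,\xi)$, which is positive for $\xi\in\Omega_{j+1}\cdot T$. Choose a smooth function $\chi(T,\xi)$, compactly supported in $\{p>0\}$, which equals $1$ near the compact set $\{(T,\omega\cdot T):T\in\mathcal N,\ \omega\in\overline{\Omega_j}\}$. Put
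\[
\Psi_j(T,\omega)=\psi(\omega)\frac{\chi(T,\omega\cdot T)}{p(T,\omega\cdot T)} .
\]
Then $K_{\Psi_j}^0(s,t)=\int_\R\chi(\Gamma'(t),\xi)e((s-t)\xi)\,d\xi$, which decays rapidly in $s-t$.

We may therefore restrict the integral to $t=s+u$ with $|u|\le\lambda^{\theta/10}$. Let $\xi_0=\omega\cdot\Gamma'(s)$. Expand the two functions
\[
\chi(\Gamma'(s+u),\xi)\quad\text{and}\quad e\big(\omega\cdot(\Gamma(s+u)-\Gamma(s))-u\xi_0\big)
\]
in powers of $u$. By \eqref{eq:Gamma}, a bounded number of terms makes the remainder smaller than any given power of $1/\lambda$. Extend the integration in each term to $u\in\R$. By Fourier inversion the leading term gives $e(\omega\cdot\Gamma(s))\chi(\Gamma'(s),\xi_0)=e(\omega\cdot\Gamma(s))$. Every other term is a multiple of a derivative of $\chi$ of positive order at $(\Gamma'(s),\xi_0)$, and so vanishes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sparse}}

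We assume that the conclusion of Proposition~\ref{prop:kernel}(ii) holds for the finitely many amplitudes $\Psi_j$, $\Theta_i$ and $\Theta_i(T,\omega)\Theta_i(T',\omega)$. This event has probability $1-o(1)$, and the rest of the argument is deterministic.

Let $S$ be a non-empty union of cells with $|S|\le\lambda^{1-\eta/50}=\lambda^{1-20\theta}$. For $0\le j\le m$ let $S_j$ be its $(m-j)\lambda^{\theta/10}$-neighbourhood in $\Tc$. Then $|S_0|\ll\lambda^{\theta/10}|S|$, and each of our amplitudes satisfies
\begin{equation}\label{eq:HS}
\|K_\Psi-K_\Psi^0\|_{L^2(S_0\times S_0)}^2\ll\lambda^{-8\theta}|S_0| .
\end{equation}

Fix $i$ and write $\Theta=\Theta_i$. Define $\mathcal B:L^2(S_0)\to\Hc$ and $\mathcal B_j:L^2(S_j)\to\Hc$ by
\[
\mathcal Bg=\int_{S_0}g(t)\,\Theta(\Gamma'(t),\cdot)\,\varphi_t\,dt,\qquad\mathcal B_jf=\int_{S_j}f(t)\,\Psi_j(\Gamma'(t),\cdot)\,\varphi_t\,dt .
\]
Clearly $\|\mathcal B_j\|_{\HS}^2\ll|S_0|$. The kernel of $\mathcal B^*\mathcal B$ is $K_\Psi$ for the amplitude $\Theta(T,\omega)\Theta(T',\omega)$, so \eqref{eq:HS} and the decay of $K^0_\Psi$ give $\|\mathcal B^*\mathcal B\|_{\HS}^2\ll|S_0|$.

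For $g\in L^2(S_0)$ define, linearly in $g$,
\[
a_0=\mathcal Bg,\qquad f_j=(F_{a_j}\circ\Gamma)|_{S_j},\qquad a_{j+1}=a_j-\mathcal B_jf_j .
\]
Then $a_j$ is supported in $\Omega_j$, and $\|a_j\|\le\lambda^{O(1)}\|g\|$. Let $\mathcal K$ be the operator on $L^2(S_0)$ with kernel $K_\Theta$, and let $\mathcal K_j:L^2(S_j)\to L^2(S_{j+1})$ have kernel $K^0_{\Psi_j}-K_{\Psi_j}$. By \eqref{eq:evaluation} and Lemma~\ref{lem:reproducing},
\[
f_0=\mathcal Kg,\qquad f_{j+1}=\mathcal K_jf_j+O(\lambda^{-\infty})\|g\| .
\]

By \eqref{eq:Theta} and \eqref{eq:HS}, each of $\mathcal K$ and $\mathcal K_j$ has $O(\lambda^{-4\theta}|S_0|)$ singular values greater than $\lambda^{-2\theta}$. Each $\mathcal B_j$ has $O(\lambda^{-2\theta}|S_0|)$ singular values greater than $\lambda^\theta$. We require $g$ to be orthogonal to the corresponding right singular vectors of $\mathcal K$, and each $f_j$ with $j<m$ to be orthogonal to those of $\mathcal K_j$ and $\mathcal B_j$. These are linear conditions on $g$. They can be written as $Qg=0$, where $Q$ is an orthogonal projection with
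\[
\rank Q\ll\lambda^{-2\theta}|S_0| .
\]
If $Qg=0$ and $\|g\|\ll1$, then by induction
\begin{equation}\label{eq:iteration}
\|f_j\|\ll\lambda^{-2\theta(j+1)},\qquad\|a_m-a_0\|\le\sum_{j<m}\lambda^\theta\|f_j\|\ll\lambda^{-\theta}.
\end{equation}

For a cell $x\subset S$ let $g_x=\mathbf 1_x/|x|$. These functions are orthogonal and have norm $O(1)$, so
\[
\sum_x\|\mathcal BQg_x\|^2\ll\tr(Q\mathcal B^*\mathcal B)\le(\rank Q)^{1/2}\|\mathcal B^*\mathcal B\|_{\HS}\ll\lambda^{-\theta}|S_0| .
\]
Hence, for all cells outside a set of measure $O(\lambda^{-\theta/2}|S_0|)\le\lambda^{-\theta/4}|S|$, we have $\|\mathcal BQg_x\|\le\lambda^{-\theta/4}$ for each of the three values of $i$. It remains to show that every such cell $x$ is free for $S$.

Run the iteration with $g=g_x-Qg_x$. By \eqref{eq:iteration}, for every $t\in x$,
\[
a_m=\mathcal Bg_x+o(1)=\Theta_i(\Gamma'(t),\cdot)\,\varphi_t+O(h)+o(1)\qquad\text{in }\Hc .
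\]
The constant in $O(h)$ depends only on $\gamma$. In particular $\|a_m\|\le C$, with $C$ depending only on $\gamma$. The function $F_{a_m}\circ\Gamma$ is then Lipschitz, and its $L^2(S)$ norm is $O(\lambda^{-4M})$, so it is $O(\lambda^{-2M})$ everywhere on $S$. By \eqref{eq:Duke} and \eqref{eq:Theta},
\[
\nabla\Im F_{a_m}(\Gamma(t))=-2\pi\,\Gamma'(t)\times\be_i+O(h)+o(1)\qquad(t\in x).
\]
Two of the three vectors $\Gamma'(t)\times\be_i$ have a cross product of length at least $1/2$ throughout $x$. If $c_*$ and $h$ are small enough, the two corresponding waves $C^{-1}\Im F_{a_m}$ show that $x$ is free for $S$. \qed

\appendix
\section{A bound for radial averages}\label{sec:appendix}

We prove Lemma~\ref{lem:radial}. Put $\mathcal M=1+R^2/\lambda$ and $f(X)=r(X)\varrho(X/R)$. The Fourier transform of $f$ is supported in the $O(1/R)$-neighbourhood of $\Omega$. Define the local mean
\[
g(Y)=w^{-3}\int_{\R^3}|f(X)|^2\,\Big|\varrho\Big(\frac{X-Y}w\Big)\Big|^2dX .
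\]
The lemma follows from the two estimates
\begin{equation}\label{eq:two}
\int_{D_R}b^2\ll w^{5/2}\|g\|_2^2,\qquad\|g\|_2^2\lap\mathcal M/w .
\end{equation}

\subsection{The first estimate}

Let $Y$ be within distance $w$ of $D_R$, and put $f_Y(X)=f(X)\varrho((X-Y)/w)$, so that $\|f_Y\|_2^2=w^3g(Y)$. For $X'$ in the plane $Y^\perp$, let $f_\xi(X')$ be the Fourier transform of $u\mapsto f_Y(X'+u\hat Y)$, and let
\[
p(X')=\int_\R|f_Y(X'+u\hat Y)|^2du=\int_\R|f_\xi(X')|^2d\xi .
\]
Since $\pm\hat Y$ stays away from $\Omega$, each $f_\xi$ has Fourier support in the $O(1/w)$-neighbourhood of a circle of radius $\asymp1$. For such functions the Stein--Tomas theorem in the plane \cite[Chapter IX]{St} gives $\|f_\xi\|_6\ll w^{-1/2}\|f_\xi\|_2$, and hence $\|f_\xi\|_4\ll w^{-3/8}\|f_\xi\|_2$. By Minkowski's inequality,
\[
\|p\|_2\le\int\|f_\xi\|_4^2\,d\xi\ll w^{-3/4}\|f_Y\|_2^2=w^{9/4}g(Y).
\]

Let $X\in D_R$ with $|X-Y|\le w$, and let $|u|\le2w$. Since $w^2\le R$, we have $X+u\hat X=X+u\hat Y+O(1)$, and $|r|\le|f_Y|$ within bounded distance of this point. As $f_Y$ has bounded Fourier support, the supremum of $|f_Y|^2$ on a ball of bounded radius is dominated by the value at its centre of $|f_Y|^2*(1+|\cdot|)^{-10}$. It follows that
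\[
b(X)\ll\big(p*(1+|\cdot|)^{-9}\big)(X'),
\]
where $X'$ is the projection of $X$ to $Y^\perp$. Therefore
\[
\int_{X\in D_R,\ |X-Y|\le w}b(X)^2dX\ll w\|p\|_2^2\ll w^{11/2}g(Y)^2 .
\]
Integrating over $Y$ and dividing by $w^3$ gives the first estimate in \eqref{eq:two}.

\subsection{The second estimate}

We decompose $|f|^2$ into dyadic frequency ranges, as in the high-low method of Guth, Solomon and Wang \cite{GSW} and Guth, Maldague and Wang \cite{GMW}. Let $\Phi$ be the Fourier transform of $|f|^2$. By Plancherel's theorem,
\[
\|g\|_2^2\ll\int_{|\xi|\ll1/w}|\Phi(\xi)|^2d\xi .
\]
Let $W_0=\min(R,\lambda^{1/2})$ and $w\le W\le W_0$. Partition the sphere into $O(W^2)$ pieces $\tau$ of diameter $O(1/W)$, with $1/W$-separated centres $\omega_\tau$. Let $f_\tau$ be the part of $f$ coming from $\Lambda\cap\tau$. By Lemma~\ref{lem:prune}(ii) and \eqref{eq:L2}, we have $\|f_\tau\|_\infty\lap W^{-2}$ and $\|f_\tau\|_2^2\lap W^{-2}R\mathcal M$. Hence
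\begin{equation}\label{eq:cap1}
\|f_\tau\|_4^4\lap W^{-6}R\mathcal M .
\end{equation}

For $W\le R^{1/2}$ we can do better. Split $\tau$ into $O(R/W^2)$ pieces $\tau'$ of a partition at scale $R^{-1/2}$. The decoupling theorem \cite[Theorem 1.1]{BD} states that $\|\sum f_{\tau'}\|_4^2\le R^{o(1)}\sum\|f_{\tau'}\|_4^2$ whenever each $f_{\tau'}$ has Fourier support in the $O(1/R)$-neighbourhood of $\tau'$. Applying \eqref{eq:cap1} to the pieces $\tau'$, we obtain
\begin{equation}\label{eq:cap2}
\|f_\tau\|_4^4\lap(R/W^2)^2R^{-2}\mathcal M=W^{-4}\mathcal M\qquad(W\le R^{1/2}).
\end{equation}

In the region $|\xi|\ll1/W$, a product $f_{\tau_1}\overline{f_{\tau_2}}$ contributes to $\Phi$ only if $\tau_1$ and $\tau_2$ are at distance $O(1/W)$. Its Fourier transform is then supported where
\[
|\xi\cdot\omega_{\tau_1}|\ll W^{-2}+R^{-1}.
\]
For a given $\xi$ with $|\xi|\asymp1/W$, this confines $\omega_{\tau_1}$ to a band of width $O(1/W+W/R)$. So only $O(W+W^3/R)$ pairs contribute at $\xi$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
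\[
\int_{|\xi|\asymp1/W}|\Phi|^2\ll\Big(W+\frac{W^3}R\Big)\sum_\tau\|f_\tau\|_4^4\lap\frac{\mathcal M}W,
\]
where we used \eqref{eq:cap2} for $W\le R^{1/2}$ and \eqref{eq:cap1} otherwise. For the lowest frequencies we take $W=W_0$, and bound the number of pairs trivially by $O(W_0^2)$. By \eqref{eq:cap1},
\[
\int_{|\xi|\ll1/W_0}|\Phi|^2\lap W_0^{-2}R\mathcal M=\mathcal M\max(1/R,R/\lambda)\le\mathcal M/w .
\]
Summing over dyadic $W$ gives the second estimate in \eqref{eq:two}, and completes the proof of Lemma~\ref{lem:radial}. \qed

\begin{thebibliography}{99}

\bibitem{BM} J. Benatar and R. W. Maffucci, \emph{Random waves on $\T^3$: nodal area variance and lattice point correlations}, Int. Math. Res. Not. (2019), 3032--3075.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem{BRINV} J. Bourgain and Z. Rudnick, \emph{On the nodal sets of toral eigenfunctions}, Invent. Math. 185 (2011), 199--237.

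\bibitem{BRGAFA} J. Bourgain and Z. Rudnick, \emph{Restriction of toral eigenfunctions to hypersurfaces and nodal sets}, Geom. Funct. Anal. 22 (2012), 878--937.

\bibitem{BRNI} J. Bourgain and Z. Rudnick, \emph{Nodal intersections and $L^p$ restriction theorems on the torus}, Israel J. Math. 207 (2015), 479--505.

\bibitem{BRS} J. Bourgain, Z. Rudnick and P. Sarnak, \emph{Spatial statistics for lattice points on the sphere I: Individual results}, Bull. Iranian Math. Soc. 43 (2017), 361--386.

\bibitem{BGSZ} N. Burq, P. Germain, M. Sorella and H. Zhu, \emph{Trace and observability inequalities for Laplace eigenfunctions on the torus}, arXiv:2507.16599.

\bibitem{Duke} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988), 73--90.

\bibitem{DSP} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. 99 (1990), 49--57.

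\bibitem{EPT} A. Enciso, D. Peralta-Salas and F. Torres de Lizaur, \emph{High-energy eigenfunctions of the Laplacian on the torus and the sphere with nodal sets of complicated topology}, arXiv:1810.09277.

\bibitem{GF} E. P. Golubeva and O. M. Fomenko, \emph{Asymptotic distribution of lattice points on the three-dimensional sphere}, Zap. Nauchn. Sem. LOMI 160 (1987), 54--71.

\bibitem{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. 26 (2024), 875--917.

\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019), 1844--1863.

\bibitem{La} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

\bibitem{Ma} R. W. Maffucci, \emph{Nodal intersections for random waves against a segment on the 3-dimensional torus}, J. Funct. Anal. 272 (2017), 5218--5254.

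\bibitem{RWY} Z. Rudnick, I. Wigman and N. Yesha, \emph{Nodal intersections for random waves on the 3-dimensional torus}, Ann. Inst. Fourier 66 (2016), 2455--2484; arXiv:1501.07410.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{ZZ} C. Zhang and Z. Zhu, \emph{Restriction estimates for toral eigenfunctions and lattice points in spherical regions}, arXiv:2606.08650.

\end{thebibliography}

\end{document}
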